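\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\I}{\mathbb{I}}
\newcommand{\Pbb}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{Necessary and sufficient conditions for collapsing \\ Mendelian models with multiple genes and cancers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mendelian models turn a family history of cancer into probabilities of carrying pathogenic variants. A model is collapsible to a submodel with fewer genes or cancers if the two return the same genotype probabilities for the retained genes in every family. The known sufficient conditions require that the omitted genes have no variants, or that the omitted cancers have no genetic cause. We characterize collapsibility completely. For any number of genes and alleles and arbitrary penetrances, it holds if and only if the retained allele frequencies agree and the likelihood of each individual history equals its submodel likelihood times a function of the omitted genes. Every failure can be seen in a nuclear family without germline testing. It can also be seen in a pedigree in which only two people have data, and two is optimal. For age-at-diagnosis data, the criterion requires each age-specific hazard to depend on the retained genes alone or on the omitted genes alone. Future risks are preserved as well exactly when no gene-cancer association links the retained and omitted parts of the model. \\[4pt]
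\textit{Keywords: Mendelian models, collapsibility, carrier probability, pedigree likelihood, epistasis.}
\end{abstract}

\section{Introduction}
\label{sec:introduction}
A Mendelian model combines allele frequencies, penetrances, and the laws of inheritance to compute the posterior distribution of a counselee's genotype given a family history \citep{murphy1969}. Models such as BRCAPRO \citep{parmigiani1998} and the others in the BayesMendel package \citep{chen2004} each treat one syndrome. PanelPRO \citep{lee2021,liang2021} allows any number of genes and cancers, so that the older models become submodels of a larger one. It is then important to know when a submodel gives the same answer as the full model. This determines whether the two can be used interchangeably, and whether the cost of peeling \citep{elston1971}, which is exponential in the number of genes, can be reduced without error.

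\citet[Section 2.4]{liang2021} call this property collapsibility and give two sufficient conditions. Genes may be omitted if their pathogenic variants have frequency zero, and cancers may be omitted if their penetrances do not vary with genotype. These conditions do not cover the omission of any gene that has pathogenic variants in the population. They also leave open whether a suitable choice of submodel penetrances could compensate for omitted genes. To our knowledge, no converse has been established.

Two other lines of work are related. In the multiplicative multilocus models of \citet{hodge1981} and \citet{risch1990}, the probability of disease is a product over loci, and joint probabilities for affected relatives factor accordingly. The easy direction of our main theorem is this same calculation. Collapsibility has also been characterized for contingency tables \citep{whittemore1978,asmussen1983} and Bayesian networks \citep{xie2009,heng2026}. The graphical criteria concern a whole family of distributions on a fixed graph. Our problem fixes the parameters, lets the pedigree vary, and compares only the posterior of one person.

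We show that a product form is necessary as well as sufficient, with no assumption on allele frequencies, dominance, epistasis, or positivity of the penetrances. The difficulty is that the relatives' genotypes are unobserved, so the effects of omitted genes might cancel in the sum over the pedigree. Such cancellation does occur in particular families (Section~\ref{sec:examples}). We prove that it cannot occur in all nuclear families, nor in all pedigrees with two observed members. We then express the criterion in terms of hazards, extend it to future risk, and show that under a mild condition it can be checked on a pair of siblings.

Section~\ref{sec:methods} contains the model, the results, and their proofs. Section~\ref{sec:applications} applies them to existing models and gives examples showing that they are sharp. Section~\ref{sec:discussion} discusses what remains open.

\section{Statistical Methods}
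\label{sec:methods}

\subsection{Model and Notation}
\label{sec:model}
The full model has finitely many autosomal genes, each with finitely many alleles. Alleles of frequency zero are discarded. The founders of a pedigree receive independent draws from the allele frequencies. At each gene, a parent passes on either copy with probability $1/2$, independently across genes and children. Pedigrees may contain loops. A genotype lists an unordered pair of alleles for each gene, and $N$ denotes the number of genotypes. Coding by carrier status is the special case in which penetrances do not distinguish one variant copy from two.

Write the genotype of member $i$ as $G_i=(X_i,Y_i)$, where $X_i$ contains the \emph{retained} genes and $Y_i$ the \emph{omitted} genes. In any pedigree, the arrays $(X_i)$ and $(Y_i)$ are independent. The symbols $X$ and $Y$ denote draws from the population, and the counselee has index 1.

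A \emph{history} $h$ consists of everything recorded about one person, including sex. It has likelihood $f_h(x,y)\ge0$, and histories are independent given the genotypes. The collection of admissible histories is arbitrary, except that a person of either sex may have no data, with likelihood 1 in both models. For a family with histories $H=(h_i)$,
\begin{equation}
\label{eq:posterior}
\Pbb(X_1=x\mid H)=\frac{\E[\I(X_1=x)L]}{\E[L]},\qquad L=\prod_i f_{h_i}(X_i,Y_i).
\end{equation}
A \emph{submodel} contains only the retained genes. It has its own allele frequencies and its own likelihoods $\tilde f_h(x)\ge0$. It omits a cancer if $\tilde f_h$ ignores the record of that cancer. The models \emph{agree} on a family if the submodel posterior is defined and equals Eq.~\ref{eq:posterior}. Families with $\E[L]=0$ are disregarded. The full model is \emph{collapsible} to the submodel if they agree on every family.

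Define the marginal likelihood $a_h(x)=\E f_h(x,Y)$. For a counselee with no relatives, Eq.~\ref{eq:posterior} is proportional to $\Pbb(X=x)a_h(x)$. Agreement for all such counselees, including one with no data, is therefore equivalent to the following condition.
\begin{itemize}
\item[(M)] The retained allele frequencies are the same in both models, and for each $h$ there is a constant $\kappa_h\ge0$ with $a_h=\kappa_h\tilde f_h$.
\end{itemize}
Under (M) we may replace $\tilde f_h$ by $a_h$. Agreement on a family then reads
\begin{equation}
\label{eq:agree}
\E[\I(X_1=x)L]\;\E[\tilde L]=\E[L]\;\E[\I(X_1=x)\tilde L]\quad\text{for all }x,\qquad \tilde L=\prod_i a_{h_i}(X_i).
\end{equation}

A \emph{gamete} lists one allele for each gene under consideration. Let $s\oplus m$ be the genotype formed from gametes $s$ and $m$, so that $s\oplus m=m\oplus s$. Let $\tau(s\mid x)$ be the probability that a parent with genotype $x$ transmits $s$. Then $\tau(s\mid s\oplus s)=1$ and $\tau(s\mid s\oplus s')>0$. For a function $\phi$ of genotype, let $Q\phi(g,g')$ be its expected value in a child of parents with genotypes $g$ and $g'$. Throughout, \emph{siblings} are children of the same two founders. The next lemma is a form of the classical positivity of the covariance between siblings \citep[see][]{kempthorne1954}. It applies to any set of genes.

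\begin{lemma}
\label{lem:sibs}
The linear map $Q$ is injective. If members 1 and 2 are siblings, every pair of values of $(G_1,G_2)$ has positive probability, and $\langle\phi,\psi\rangle=\E[\phi(G_1)\psi(G_2)]$ is an inner product.
\end{lemma}
\begin{proof}
We have $Q\phi(s\oplus s,m\oplus m)=\phi(s\oplus m)$. Parents $s\oplus s'$ and $m\oplus m'$ can have children $s\oplus m$ and $s'\oplus m'$. Siblings are independent given their parents, so $\langle\phi,\psi\rangle=\E[Q\phi\cdot Q\psi]$, and every pair of parental genotypes has positive probability.
\end{proof}

\subsection{Conditions for Collapsibility}
\label{sec:collapsibility}
Our main result is the following.

\begin{theorem}
\label{thm:main}
The following statements are equivalent.
\begin{enumerate}
\item[(a)] The full model is collapsible to the submodel.
\item[(b)] The retained allele frequencies are the same in both models, and for every history $h$ there is a function $b_h\ge0$ such that
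\begin{equation}
\label{eq:factor}
f_h(x,y)=\tilde f_h(x)\,b_h(y)\quad\text{for all }x,y.
\end{equation}
\item[(c)] Condition (M) holds, and the models agree on every nuclear family in which the counselee is a parent, neither parent has data, and there are at most $N^4$ children, all with the same history.
\item[(d)] Condition (M) holds, and the models agree on every pedigree in which only two members have data and these two have the same history.
\end{enumerate}
\end{theorem}

Both conditions of \citet{liang2021} are cases of (b) in which $b_h$ is constant. Under the first, $y$ takes only one value. Under the second, the omitted cancers contribute a constant factor.

If (b) holds, then $L=\prod_i\tilde f_{h_i}(X_i)\prod_i b_{h_i}(Y_i)$. The two products are independent, so the expectation of the second cancels from Eq.~\ref{eq:posterior}. This proves (a), and (a) clearly implies (c) and (d).

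It remains to derive (b) from each of (c) and (d). Fix a history $h$, and write $f=f_h$ and $a=a_h$. If $f\equiv0$, take $b_h=0$. Otherwise, it is enough to show that
\begin{equation}
\label{eq:goal}
\text{the nonzero functions among the } f(x,\cdot) \text{ are all proportional.}
\end{equation}
Indeed, this gives $f(x,y)=a(x)b(y)$ for some $b$, and (M) then gives Eq.~\ref{eq:factor}.

\subsubsection{Nuclear Families: Proof that (c) Implies (b)}
We extend the agreement identity from an integer number of children to a real number, as in the replica method, and differentiate. This produces an entropy, to which convexity applies.

Let $X$ and $X'$ be the retained genotypes of the counselee and their partner. Let $Z$ be the pair of their omitted genotypes. Define
\[
F(x,x',z)=\E[f(G_{\rm child})\mid X=x,X'=x',Z=z],\qquad w(x,x')=\E F(x,x',Z).
\]
The child's omitted genotype has the population distribution, so $w=Qa$. For real $\theta>0$, put
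\[
\mu_x(\theta)=\E[F(x,X',Z)^\theta],\qquad \nu_x(\theta)=\E[w(x,X')^\theta].
\]
Let $\mu(\theta)$ and $\nu(\theta)$ be their averages over the population distribution of $x$. Both averages are positive. For $n$ children with history $h$, Eq.~\ref{eq:agree} states that
\begin{equation}
\label{eq:moments}
\mu_x(\theta)\nu(\theta)-\mu(\theta)\nu_x(\theta)=0
\end{equation}
at $\theta=n$. The left side has the form $\sum_{j=1}^J\gamma_j\beta_j^\theta$, where the distinct numbers $\beta_j$ are products of a positive value of $F$ and a positive value of $w$. Each of these functions takes at most $N^2$ values, so $J\le N^4$. The sum vanishes at $\theta=1,\dots,J$, and the Vandermonde matrix $(\beta_j^n)$ is invertible. Hence every $\gamma_j$ is zero, and Eq.~\ref{eq:moments} holds for all $\theta>0$.

For a nonnegative function $v$ of $Z$, define $\Ent(v)=\E[v\log v]-\E[v]\log\E[v]$, with $0\log0=0$. We have $\mu_x=c\,\nu_x$, where $c=\mu/\nu$ is smooth and $c(1)=1$. Differentiating at $\theta=1$ gives
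\begin{equation}
\label{eq:entropy}
\E\big[\Ent\big(F(x,X',\cdot)\big)\big]=c'(1)\,\E[w(x,X')]\quad\text{for every }x.
\end{equation}
The entropy satisfies $\Ent(tv)=t\Ent(v)$ for $t\ge0$. If $v=\sum_jv_j$ with each $v_j$ nonnegative and not identically zero, then
\begin{equation}
\label{eq:logsum}
\sum_j\Ent(v_j)-\Ent(v)=\sum_j\E\left[v_j\log\frac{v_j/\E v_j}{v/\E v}\right]\ge0.
\end{equation}
Each term on the right is $\E v_j$ times a Kullback--Leibler divergence, so equality holds only if all the $v_j$ are proportional. This is the log-sum inequality \citep{cover2006}.

Conditioning on the retained gamete transmitted by the counselee gives
\[
F(x,x',\cdot)=\sum_s\tau(s\mid x)\,F(s\oplus s,x',\cdot).
\]
The same identity holds for $w$. Thus the right side of Eq.~\ref{eq:entropy} at $x$ is the $\tau(\cdot\mid x)$-average of its values at the homozygotes $s\oplus s$. The same must be true of the left side. By Eq.~\ref{eq:logsum}, this forces equality in the log-sum inequality for every $x'$. Taking $x=s\oplus s'$, we conclude that for all $s$, $s'$, and $x'$,
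\begin{equation}
\label{eq:prop}
F(s\oplus s,x',\cdot)\text{ and }F(s'\oplus s',x',\cdot)\text{ are proportional whenever both are nonzero.}
\end{equation}

Let $v_{s,m}=F(s\oplus s,m\oplus m,\cdot)$. This is the image of $f(s\oplus m,\cdot)$ under the map $Q$ for the omitted genes, so $v_{s,m}=v_{m,s}$. By Eq.~\ref{eq:prop} and this symmetry, the nonzero $v_{s,m}$ with a fixed $s$ are proportional. Now take any two nonzero functions $v_{s,m}$ and $v_{s',m'}$, and set $x'=m\oplus m'$. Then
\[
F(s\oplus s,x',\cdot)=\sum_{m''}\tau(m''\mid x')\,v_{s,m''}
\]
is a positive multiple of $v_{s,m}$. Likewise, $F(s'\oplus s',x',\cdot)$ is a positive multiple of $v_{s',m'}$. By Eq.~\ref{eq:prop}, $v_{s,m}$ and $v_{s',m'}$ are proportional. Since $Q$ is injective, Eq.~\ref{eq:goal} follows. \qed

\subsubsection{Two Observed Members: Proof that (d) Implies (b)}
We construct two relatives whose genotypes are almost identical, and a third whose heterozygosity reveals a difference between them. The construction uses inbred lines \citep{wright1921} and repeated backcrossing.

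Start with a couple and perform $n$ generations of brother--sister mating. At a given gene, any two further generations have probability at least $1/256$ of making all four copies in the current couple descend from one copy in the original couple. So this event has probability tending to 1 as $n\to\infty$. By symmetry, each of the four original copies is equally likely to be the survivor. In the limit we obtain a \emph{line}: a couple who are both homozygous for the same gamete. We identify the line with that gamete. If two lines are crossed and a new line is bred from a son and a daughter, it takes its allele from either parent line with probability $1/2$, independently across genes.

Breed lines $\Lambda$ and $\Lambda_0$ from unrelated founders, and obtain $\Lambda_j$ by crossing $\Lambda_{j-1}$ with $\Lambda$. At each gene independently, $\Lambda_j$ has the allele of $\Lambda_0$ with probability $\eps=2^{-j}$, and that of $\Lambda$ otherwise. Let $(\Omega,\Omega_j)$ be an independent copy of $(\Lambda,\Lambda_j)$. Add three children with genotypes
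\[
G_1=\Lambda\oplus\Omega,\qquad G_2=\Lambda_j\oplus\Omega_j,\qquad G_3=\Lambda\oplus\Lambda_j.
\]
Members 1 and 2 have history $h$, and nobody else has data. For fixed $j$, the distribution of $(G_1,G_2,G_3)$ is a limit of distributions from finite pedigrees. Eq.~\ref{eq:agree} is continuous in this distribution. It therefore holds in the limit, with either member 1 or member 3 as the counselee.

Let $\xi=(s,m)$ and $\xi'=(s',m')$ be the retained parts of $(\Lambda,\Omega)$ and $(\Lambda_j,\Omega_j)$. From now on we consider only values with $a(s\oplus m)>0$ and $a(s'\oplus m')>0$, since the others contribute nothing. Define
\[
\rho_\xi=\frac{f(s\oplus m,\cdot)}{a(s\oplus m)},\qquad
\Gamma_\eps(\xi,\xi')=\E[\rho_\xi(Y_1)\rho_{\xi'}(Y_2)],\qquad
W_\eps(\xi,\xi')=\Pbb(\xi,\xi')\,a(s\oplus m)\,a(s'\oplus m').
\]
As $\eps\to0$, the weight $W_\eps(\xi,\xi')$ has exact order $\eps^{d(\xi,\xi')}$, where $d(\xi,\xi')$ counts the positions at which the two arrays of alleles differ. Also, $\Gamma_\eps(\xi,\xi')\to\E[\rho_\xi(Y)\rho_{\xi'}(Y)]$. The ratio $c_\eps=\E[L]/\E[\tilde L]$ is a weighted average of the $\Gamma_\eps$, so it is bounded. Eq.~\ref{eq:agree} gives
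\begin{equation}
\label{eq:lines}
\sum_{(\xi,\xi')\in\mathcal E}W_\eps(\xi,\xi')\,\big[\Gamma_\eps(\xi,\xi')-c_\eps\big]=0
\end{equation}
for two kinds of event $\mathcal E$. With member 1 as counselee, we may take $\mathcal E=\{s\oplus m=x\}$. With member 3 as counselee, summing over genotypes that are heterozygous at some gene gives $\mathcal E=\{s\ne s'\}$.

Suppose that the $\rho_\xi$ are not all equal. Let $d\ge1$ be the smallest distance $d(\xi,\xi')$ among pairs with $\rho_\xi\ne\rho_{\xi'}$. First take $\mathcal E=\{s\oplus m=x\}$, on which $\rho_\xi$ is a fixed function. The terms with $\rho_{\xi'}\ne\rho_\xi$ sum to $O(\eps^d)$. The other terms all have the same bracket, and their total weight is bounded away from zero because they include $\xi'=\xi$. Therefore
\begin{equation}
\label{eq:diag}
\Gamma_\eps(\xi,\xi)-c_\eps=O(\eps^d)\quad\text{for every }\xi.
\end{equation}
Applying this to both $\xi$ and $\xi'$ shows that, whenever $\rho_\xi\ne\rho_{\xi'}$,
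\begin{equation}
\label{eq:negative}
\Gamma_\eps(\xi,\xi')-c_\eps\;\longrightarrow\;-\tfrac12\,\E\big[(\rho_\xi(Y)-\rho_{\xi'}(Y))^2\big]<0.
\end{equation}

Now take $\mathcal E=\{s\ne s'\}$, on which every weight is $O(\eps)$. By Eq.~\ref{eq:diag}, the terms with $\rho_\xi=\rho_{\xi'}$ sum to $O(\eps^{d+1})$. By Eq.~\ref{eq:negative}, all other terms are negative for small $\eps$. One of them has exact order $\eps^d$: a pair attaining the distance $d$ lies in $\mathcal E$, after exchanging the two gametes within both $\xi$ and $\xi'$ if necessary. The sum is thus negative for small $\eps$, contradicting Eq.~\ref{eq:lines}. This proves Eq.~\ref{eq:goal} and completes the proof of Theorem~\ref{thm:main}. \qed

\subsection{Age-Dependent Penetrances and Future Risk}
\label{sec:hazards}
We now specialize to the \emph{age-at-diagnosis model}, in which cancers are independent given genotype and sex. For cancer $r$ and sex $u$, let $\lambda_{rut}(x,y)\in[0,1)$ be the probability of diagnosis at age $t$ among those undiagnosed before $t$. Put $S_{rut}=\prod_{t'\le t}(1-\lambda_{rut'})$. Being unaffected through age $t$ has likelihood $S_{rut}$, and diagnosis at age $t$ has likelihood $S_{ru,t-1}\lambda_{rut}$. The likelihood $f_h$ is the product of these terms over cancers. We allow the record of any cancer to be missing, in which case it contributes a factor of 1. Section~\ref{sec:complete} treats complete records.

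The submodel has the same form, with the full model's retained allele frequencies and with hazards $\tilde\lambda_{rut}(x)\in[0,1)$ for the retained cancers. The \emph{net future risk} is the posterior probability that a counselee who is free of a given cancer is diagnosed with it within a given number of years, in the absence of competing risks. Below, a function of $x$ alone or of $y$ alone may be constant.

\begin{theorem}
\label{thm:hazard}
Consider the age-at-diagnosis model.
\begin{enumerate}
\item[(i)] The full model is collapsible to the submodel if and only if every hazard of an omitted cancer is a function of $y$ alone, and every hazard of a retained cancer satisfies one of the following:
\begin{itemize}
\item[(R)] $\lambda_{rut}(x,y)=\tilde\lambda_{rut}(x)$ for all $x,y$;
\item[(O)] $\lambda_{rut}$ is a function of $y$ alone, and $\tilde\lambda_{rut}$ is a positive constant.
\end{itemize}
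\item[(ii)] A collapsible model also has the same net future risks as the submodel, for all retained cancers and all families, if and only if every hazard of a retained cancer satisfies (R).
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Assign $\tilde\lambda_{rut}=1/2$ to the omitted cancers. This multiplies each $\tilde f_h$ by a positive constant, and the stated condition becomes that every hazard satisfies (R) or (O). Under either alternative,
\begin{equation}
\label{eq:twofactors}
\lambda_{rut}(x,y)=\tilde\lambda_{rut}(x)\,b_1(y),\qquad 1-\lambda_{rut}(x,y)=\big(1-\tilde\lambda_{rut}(x)\big)\,b_0(y)
\end{equation}
for some functions $b_0,b_1$. Multiplying over ages and cancers gives Eq.~\ref{eq:factor}.

Conversely, assume collapsibility. Apply Eq.~\ref{eq:factor} to three histories in which only cancer $r$ is recorded: diagnosed at $t$, unaffected through $t$, and unaffected through $t-1$. The last has positive likelihood, and dividing the first two by it gives Eq.~\ref{eq:twofactors}. Adding the two equations yields
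\[
1=b_0(y)+\tilde\lambda_{rut}(x)\,\big(b_1(y)-b_0(y)\big).
\]
If $\tilde\lambda_{rut}$ is not constant, then $b_0=b_1=1$ and (R) holds. If it is a positive constant, (O) holds. If it is zero, then $\lambda_{rut}=0$ and (R) holds.

(ii) If (R) always holds, the risk given genotype is the same function of $x$ in both models. Its posterior means are therefore equal.

Conversely, suppose that the future risks agree and that a retained hazard $\lambda=\lambda_{rut}$ satisfies (O), with submodel constant $\tilde\lambda$. By (i), $S_{ru,t-1}=A(x)B(y)$ with $A,B>0$. Take a counselee of sex $u$ who is unaffected through $t-1$. Give them a sibling of the same sex who is either diagnosed at $t$ or unaffected through $t$, and record nothing else. The retained genes cancel from the counselee's one-year risk, which equals $\langle B\lambda,\psi\rangle/\langle B,\psi\rangle$. Here $\psi=B\lambda$ or $\psi=B(1-\lambda)$, and the inner product is that of Lemma~\ref{lem:sibs} for the omitted genes. Agreement gives $\langle B(\lambda-\tilde\lambda),\psi\rangle=0$ for both choices of $\psi$; this is trivial if $\psi=0$. Since $B(\lambda-\tilde\lambda)$ is a linear combination of the two choices, it is zero. Hence (R) holds.
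\end{proof}

\subsubsection{Complete Records}
\label{sec:complete}
Suppose instead that all cancers must be recorded up to a common censoring age, as in \citet{liang2021}. Theorem~\ref{thm:main} applies unchanged, and the condition in Theorem~\ref{thm:hazard}(i) remains sufficient. Let $(x^0,y^0)$ be the noncarrier genotype. Assume that variants never lower a hazard, in the sense that $\lambda_{rut}(x,y)\ge\max\{\lambda_{rut}(x^0,y),\lambda_{rut}(x,y^0)\}$. Then collapsibility still forces each hazard to be a function of $x$ alone or of $y$ alone, and of $y$ alone for omitted cancers.

To see this, fix $u$ and $t$, and let $o_r=\lambda_{rut}/(1-\lambda_{rut})$. Apply Eq.~\ref{eq:factor} to two people censored at $t$, one with no cancer and one with only cancer $r$, diagnosed at $t$. Dividing gives $o_r=\alpha_r(x)\beta_r(y)$, with $\alpha_r$ constant for omitted cancers. Comparing cancer-free people at ages $t$ and $t-1$ shows that $\prod_r(1+o_r)$ is a function of $x$ times a function of $y$. Therefore
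\[
\prod_r\frac{(1+o_r(x,y))\,(1+o_r(x^0,y^0))}{(1+o_r(x,y^0))\,(1+o_r(x^0,y))}=1.
\]
If $o_r\not\equiv0$, the numerator of the $r$th factor exceeds its denominator by $(\alpha_r(x)-\alpha_r(x^0))(\beta_r(y)-\beta_r(y^0))\ge0$. So all these differences vanish, and $\alpha_r$ or $\beta_r$ is constant.

\subsection{Sibling Pairs}
\label{sec:pairs}
The families in Theorem~\ref{thm:main} may be very large or highly inbred. In two common settings, an ordinary pair of siblings is enough. We say that the age-at-diagnosis model has \emph{no reversal} if, for each hazard and each $x$, the difference $\lambda_{rut}(x,y)-\lambda_{rut}(x^0,y)$ does not take both signs as $y$ varies. This holds if variants never lower a hazard. It also holds if the retained and omitted genes act multiplicatively or additively on the hazard.

\begin{theorem}
\label{thm:pairs}
Assume (M).
\begin{enumerate}
\item[(i)] The full model is collapsible to the submodel if and only if the models agree whenever the only data are a history shared by the counselee and one sibling, together with an error-free test of the sibling's retained genotype.
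\item[(ii)] In the age-at-diagnosis model with no reversal, the full model is collapsible to the submodel if and only if the models agree whenever only the counselee and one sibling have data. No test is needed.
\end{enumerate}
\end{theorem}

\begin{proof}
A test of the retained genes multiplies both likelihoods by the same function of $x$, which preserves Eq.~\ref{eq:factor}. So collapsibility implies agreement in both parts. We prove the converses.

(i) Fix $h$ and drop it from the notation. By Lemma~\ref{lem:sibs}, every pair $(x,x')$ is possible for the siblings. Agreement when the test result is $x'$, with $a(x')>0$, therefore gives
\[
\langle f(x,\cdot),f(x',\cdot)\rangle=c(x')\,a(x)a(x')\quad\text{for all }x.
\]
By symmetry, $c$ is constant on $\{a>0\}$. For $x,x'$ in this set, $f(x,\cdot)/a(x)-f(x',\cdot)/a(x')$ has squared norm $c-2c+c=0$. This proves Eq.~\ref{eq:goal}.

(ii) Fix a cancer and a sex. We show by induction on $t$ that $\lambda=\lambda_{rut}$ is a function of $x$ alone or of $y$ alone. The induction hypothesis gives $S_{ru,t-1}=A(x)B(y)$, with $A,B>0$ and $\E B(Y)=1$. Let $\bar\lambda(x)=\E[B(Y)\lambda(x,Y)]$. If $\bar\lambda$ is constant, the absence of reversal gives $\lambda(x,y)=\lambda(x^0,y)$, as required.

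Suppose that $\bar\lambda$ is not constant. Consider the three records with likelihoods
\[
f_0=AB(1-\lambda),\qquad f_1=AB\lambda,\qquad f_2=AB=f_0+f_1.
\]
Their marginal likelihoods are $a_0=A(1-\bar\lambda)$, $a_1=A\bar\lambda$, and $a_2=a_0+a_1$. The functions $a_0$ and $a_1$ are linearly independent. Agreement for a sibling pair with records $i$ and $j$ gives
\begin{equation}
\label{eq:pair}
\E[f_i(G_1)f_j(G_2)\mid X_1=x]=c_{ij}\,a_i(x)\,\E[a_j(X_2)\mid X_1=x],\qquad c_{ij}=\frac{\langle f_i,f_j\rangle}{\langle a_i,a_j\rangle}=c_{ji}.
\end{equation}
The conditional expectation on the right is positive by Lemma~\ref{lem:sibs}. Adding the cases $i=0,1$ and comparing with $i=2$ gives $c_{0j}a_0+c_{1j}a_1=c_{2j}(a_0+a_1)$. Hence $c_{0j}=c_{1j}=c_{2j}$. By symmetry, all the $c_{ij}$ equal $c=c_{22}=\langle B,B\rangle$.

Multiplying Eq.~\ref{eq:pair} for $(i,j)=(2,1)$ by $\bar\lambda(x)$ and averaging gives $\langle a_1B,f_1\rangle=c\langle a_1,a_1\rangle$. Also, $\langle a_1B,a_1B\rangle=c\langle a_1,a_1\rangle$ by independence of the retained and omitted genes. Thus
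\[
\langle f_1-a_1B,\;f_1-a_1B\rangle=(c-2c+c)\langle a_1,a_1\rangle=0.
\]
It follows that $\lambda=\bar\lambda(x)$, which completes the induction. Every $f_h$ is now a function of $x$ times a function of $y$, so Eq.~\ref{eq:goal} holds.
\end{proof}

\section{Applications and Examples}
\label{sec:applications}

\subsection{Syndrome-Specific Submodels}
Form a bipartite graph by joining a gene to a cancer if some hazard of that cancer depends on that gene. By Theorem~\ref{thm:hazard}, a set of genes and cancers supports a submodel with the correct genotype probabilities and future risks if and only if it is a union of connected components of this graph. The joint posterior is the product of the posteriors for the components, so each component can be peeled separately without error.

For example, the four BayesMendel models considered by \citet{liang2021} involve disjoint sets of genes and of cancers. A seven-gene, six-cancer model containing only their associations collapses to each of them, although neither of the earlier sufficient conditions holds.

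In contrast, consider a breast and ovarian cancer model with ATM, BRCA1, BRCA2, CHEK2, and PALB2. Suppose that the breast cancer hazard at some age depends on both a BRCA gene and one of the other three. Then no choice of penetrances makes a BRCA1/BRCA2 submodel exact. In particular, proportional hazards do not give collapsibility.

When the only histories are ``affected'' and ``no data'', Theorem~\ref{thm:main} says that genes can be omitted exactly when the penetrance is a product of a retained and an omitted factor, as in the multiplicative model of \citet{risch1990}. Once unaffected relatives are recorded, the complementary probability must factor too. Theorem~\ref{thm:hazard} then requires one of the two factors to be constant.

\subsection{Sharpness}
\label{sec:examples}
The examples below have a single age at risk. In the first two there is one cancer, one retained gene, and one omitted gene. Each gene has two alleles of frequency $1/2$, and $x,y\in\{0,1,2\}$ count variant copies.

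\paragraph{One observed member is not enough.}
Take $\lambda=(1+x+y)/8$ and $\tilde\lambda=(2+x)/8$. Every member of every pedigree has $\E Y_i=1$, and the likelihoods are affine in $y$. The models therefore agree whenever at most one member has data. Now let the counselee and a sibling both be affected. We have $\E[X_2\mid X_1=x]=(x+1)/2$ and $\operatorname{Cov}(Y_1,Y_2)=1/4$. The likelihood given $X_1=x$ is thus proportional to $(2+x)(5+x)/2$ in the submodel, and to $(2+x)(5+x)/2+1/4$ in the full model. The noncarrier probabilities are $5/37$ and $21/152$, respectively. So the number two in Theorem~\ref{thm:main}(d) is optimal.

\paragraph{Untested siblings can miss a reversal.}
Let $\chi$ equal $1$ for homozygotes and $-1$ for heterozygotes. Take $\lambda=\frac12+\frac14\chi(x)\chi(y)$ and $\tilde\lambda=\frac12$. Then $\E\chi(Y)=0$, so (M) holds. For siblings, $\E[\chi(X_2)\mid X_1]=\chi(X_1)/4$, and likewise for the omitted gene. The likelihood of a sibling pair given $X_1$ is therefore $\frac14(1\pm\frac1{64})$, with the plus sign for a concordant pair. It does not depend on $X_1$, so the models agree on all untested sibling pairs. Yet the model is not collapsible, by Theorem~\ref{thm:hazard}. The hypothesis in Theorem~\ref{thm:pairs}(ii) cannot be dropped.

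\paragraph{Interactions can cancel between complete records.}
Let two cancers have odds $\alpha(x)\beta(y)$ and $\alpha(x)/\beta(y)$, where $\alpha$ takes the values $1/2$ and $2$, and $\beta>0$ is not constant. Give both cancers odds $\alpha(x)$ in the submodel. Then
\[
(1+\alpha\beta)(1+\alpha/\beta)=\alpha\,(5/2+\beta+1/\beta),\qquad (1+\alpha)^2=9\alpha/2.
\]
Eq.~\ref{eq:factor} holds for all four complete records, although each hazard depends on both $x$ and $y$. The assumption that variants never lower a hazard therefore cannot be dropped from Section~\ref{sec:complete}.

\section{Discussion}
\label{sec:discussion}
Theorem~\ref{thm:main} reduces collapsibility, a property of infinitely many pedigrees, to a factorization of the likelihood of one person. The theorem places no structure on histories, so it covers the secondary cancers, interventions, tumor markers, and germline tests of \citet{liang2021}. For age-at-diagnosis data, the criterion can be read directly from the hazard tables.

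Our results concern exact posteriors under independent inheritance of the genes. They do not address linkage between retained and omitted genes, or approximations that delete genotypes. The paring approximation of \citet{madsen2018}, for instance, caps the total number of variants per person and thereby couples the two sets of genes. Imposing a separate cap on each set multiplies each likelihood by a function of $x$ times a function of $y$, so the proof that Eq.~\ref{eq:factor} suffices still applies.

Two questions remain open. First, we do not know whether outbred, untested families of a size independent of the model detect every failure of collapsibility. Theorem~\ref{thm:pairs}(ii) establishes this for the age-at-diagnosis model with no reversal, while the general bound in Theorem~\ref{thm:main}(c) grows with the number of genotypes. Second, we have not quantified the discrepancy when the criterion fails. It may be small in most families, which would be consistent with the similar performance of PanelPRO and its submodels reported by \citet{liang2021}.

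\end{document}
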